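\documentclass[twocolumn,amsmath,amssymb,amsfonts,prl]{revtex4}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\hP}{{\hat{\Psi}}}
\newcommand{\hPd}{{\hat{\Psi}^{\dagger}}}
\newcommand{\hH}{{\hat{H}}}
\newcommand{\Hm}{{\hat{H}_{\rm m}}}
\newcommand{\rn}{{\rho_{0}}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\vev}[1]{\langle #1 \rangle_\Omega}
\newcommand{\real}{{\mathrm{Re}\,}}

\begin{document}

\title{Cosmological Constant: Exponential Suppression in Bose-Einstein Condensates with Long-Range Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The analogue cosmological constants computed so far in Bose-Einstein condensates are suppressed by a power of a coupling, and they come with either a microscopic range of gravity or a microscopic curvature radius. We construct a model, made of $N$ identical condensates driven by the phase of a common reservoir, in which massive phonons attract each other with a long-range Newtonian force and the cosmological constant is exponentially small in $N$. Using a Lee-Yang theorem for interacting bosons, we prove the bound on the vacuum source for the full many-body ground state, at any interaction strength and with the gravitational potential quantized. A Bogoliubov calculation attains the same exponential rate and yields a constant of either sign. Neither the ground-state energy nor the quantum depletion sets its size.
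\end{abstract}

\maketitle

The observed acceleration of the universe calls for a cosmological constant $\Lambda$ that is positive and some 120 orders of magnitude below the Planck scale~\cite{weinberg,carroll}. Effective field theory gives no reason for such a number. If gravity is a collective phenomenon, the reason has to be sought in the underlying system, and analogue models~\cite{livrev} are among the few places where that system is known well enough to look for it.

Volovik argued from quantum liquids that the zero-point energy of the quasiparticles is not what gravitates~\cite{volovik}. A test became possible when a Poisson-like equation was derived for a Bose-Einstein condensate (BEC) with massive phonons~\cite{gls}. Finazzi, Liberati, and Sindoni~\cite{fls} evaluated its vacuum source in the Bogoliubov approximation. They found a negative $\Lambda$ proportional to the depletion, that is, to $\sqrt{\rn a^3}$, where $\rn$ is the condensate density and $a$ the scattering length. In that model, however, gravity is screened beyond the healing length. The constant source then shifts the potential uniformly and exerts no force.

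Later work has not removed this difficulty. Long-range potentials were proposed for multicomponent condensates~\cite{nbec}, but in the two-component example given there the unscreened mode is the overall phase. A uniform shift of this phase changes no energy level, so neither the vacuum nor a phonon at rest is a monopole source for it. A relativistic BEC yields Nordstr\"om gravity with a positive $\Lambda$, suppressed in Planck units by one power of the quartic coupling~\cite{blm}. There the curvature radius is of the order of the Compton length of the quasiparticles, and the vacuum correction to $\Lambda$ was left open.

In this Letter we give a model in which the range of gravity and the curvature radius both grow exponentially with the number $N$ of components, while the coupling of phonons to the potential is unsuppressed. Our main result, Eqs.~\eqref{eq:bound1}--\eqref{eq:bound3}, bounds the vacuum source and the screening without any mean field or loop expansion.

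The symmetry we use comes from particle physics. Cyclic symmetries soften the potential of a pseudo-Goldstone boson~\cite{hillross}, and such bosons can act as dark energy~\cite{fhsw}. Hook showed that $N$ copies of matter make the potential exponentially flat, provided that the energy of one copy is analytic in a strip, and he noted that this allows natural fifth forces~\cite{hook}. The large-$N$ axion potential was then computed in chiral perturbation theory~\cite{diluzio}. Besides bringing this mechanism to emergent gravity, we prove the analyticity it requires for an interacting system, find the width of the strip, and let the light field fluctuate, so that the vacuum energy is no longer a sum over copies.

%-----------------%
{\it Settings.---}%
%-----------------%
We work on a periodic cubic lattice of spacing $\ell$ and volume $V$. Thus $\hP(x)=\ell^{-3/2}\hat a_x$ with $[\hat a_x,\hat a_y^\dagger]=\delta_{xy}$, $\int d^3x$ means $\ell^3\sum_x$, and gradients are finite differences. Each component has the grand-canonical Hamiltonian of~\cite{gls,fls}, supplemented by a coherent drive $F$:
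\begin{multline}\label{eq:Hm}
\Hm[F]=\int\! d^3x\Big[\frac{\hbar^2}{2m}\nabla\hPd\nabla\hP-\mu\hPd\hP+\frac g2\hPd\hPd\hP\hP\\
-\frac\lambda2\big(\hP\hP+\hPd\hPd\big)-F(x)\big(\hP+\hPd\big)\Big],
\end{multline}
with $g>0$ and $\lambda\ge0$. The drives are controlled by a reservoir, a Josephson array with phases $\theta_x$ and conjugate numbers $\hat Q_x=-i\partial/\partial\theta_x$:
\begin{multline}\label{eq:H}
\hH=\frac{E_C}{2}\sum_x\hat Q_x^2-J\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)\\
+\sum_{j=0}^{N-1}\hH_{\rm m}^{(j)}\big[F(\theta+2\pi j/N)\big].
\end{multline}
Here $E_C,J>0$, and
\begin{equation}\label{eq:F}
F(\theta)=f(1+\eta\sin\theta),\qquad f>0,\quad 0<\eta<1 .
\end{equation}
As in~\cite{hook}, the shift $\theta\to\theta+2\pi/N$ is a symmetry when combined with a cyclic relabeling of the components. Our results involve $\eta$ mainly through
\begin{equation}\label{eq:q}
q=\frac{1-\sqrt{1-\eta^2}}{\eta}<1,\qquad \eta=\frac{2q}{1+q^2}.
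\end{equation}

The reservoir phase will be the gravitational potential. Its Heisenberg equation is
\begin{align}
&\frac{J}{\ell^3}\sum_{y\sim x}\sin(\theta_y-\theta_x)-\frac{\hbar}{\ell^3}\,\partial_t\hat Q_x=\hat\sigma_x,\label{eq:eom}\\
&\hat\sigma_x=-\sum_jF'(\theta_x+2\pi j/N)\big(\hat\Psi_j+\hat\Psi_j^\dagger\big)(x),\label{eq:sigma}
\end{align}
with $\hbar\partial_t\theta_x=E_C\hat Q_x$. At long wavelengths the left side of Eq.~\eqref{eq:eom} becomes $\kappa(\nabla^2-c_R^{-2}\partial_t^2)\theta$, with stiffness $\kappa=J/\ell$ and $c_R^2=E_CJ\ell^2/\hbar^2$.

Matter consists of the phonons of the component $j=0$. For a uniform drive, the Gross-Pitaevskii equation reads $g\rn=\mu+\lambda+F/\sqrt{\rn}$. Linearizing around it gives
\begin{gather}
\hbar^2\omega^2=(\varepsilon_k+A)(\varepsilon_k+B),\label{eq:disp}\\
A=2\lambda+F/\sqrt{\rn},\qquad B=2g\rn+F/\sqrt{\rn},\nonumber
\end{gather}
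where $\varepsilon_k\simeq\hbar^2k^2/2m$. Phonons longer than the healing length $\xi=\hbar/mc_s$ are therefore relativistic, with
\begin{equation}\label{eq:csM}
c_s^2=\frac{A+B}{2m},\qquad \cM^2c_s^4=AB .
\end{equation}
For $F=0$ this is the spectrum of~\cite{fls}.

Our exact results hold for all the parameters allowed above. For explicit formulas we take a dilute gas with $\mu>0$, $\lambda=0$, $\ell\lesssim\xi$, and a drive so weak that $\cM\ll m$. Up to relative corrections of order $\cM^2/m^2$, the speed $c_s$ is then independent of $\theta$, and $\cM^2\propto F$.

%----------------------------------%
{\it Vacuum expectation values.---}%
%----------------------------------%
We need the source $\hat\sigma$ in the absence of phonons, on a given background $\theta_0$. To select the background we add to $\hH$ the term
\begin{equation}\label{eq:pin}
-b\int\! d^3x\,\cos(\theta-\theta_0),\qquad b\ge0 .
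\end{equation}
The resulting Hamiltonian has discrete spectrum, and its imaginary-time evolution has a strictly positive kernel in the basis of phases and occupation numbers. Its ground state $|\Omega\rangle$ is thus unique and strictly positive~\cite{reedsimon}, and its energy density $\cU(\theta_0)$ is smooth. The substitution $\theta\to\theta+\theta_0$ moves $\theta_0$ into the drives, so the Hellmann-Feynman theorem gives
\begin{equation}\label{eq:HF}
\vev{\hat\sigma}=\cU'(\theta_0).
\end{equation}
The vacuum source of~\cite{fls} is a quantity of the same kind. By the same theorem, it is proportional to the derivative of the Bogoliubov zero-point energy with respect to $\rn$, at fixed $\mu$ and $\lambda$.

Let us first freeze the reservoir at $\theta=\theta_0$. Up to a constant, $\cU=\sum_jh[F(\theta_0+2\pi j/N)]$, where $h(F)$ is the ground-state energy density of $\Hm$ for uniform $F$. The sum keeps only those harmonics of $h[F(\theta)]$ whose order is a multiple of $N$. For $N\ge3$, any part of $h$ that is a quadratic polynomial in $F$ therefore drops out of $\cU'$.

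In the Bogoliubov approximation, $h$ is the mean field energy plus
\begin{equation}
h_2=\frac12\int\!\frac{d^3k}{(2\pi)^3}\Big[\hbar\omega-\varepsilon_k-\frac{A+B}{2}\Big].
\end{equation}
As $F\to0$, the third derivative of $h$ is dominated by the relativistic modes. With $E=\cM c_s^2$,
\begin{equation}
\frac{d^3h}{d(E^2)^3}\simeq\frac{3}{16}\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{(\hbar\omega)^5}\simeq\frac{1}{32\pi^2\hbar^3c_s^3E^2}.
\end{equation}
Modulo a quadratic polynomial, $h$ then has the Coleman-Weinberg form~\cite{cw}
\begin{equation}\label{eq:CW}
h\simeq\cE_0X^2\ln X,\qquad X=\frac Ff,\qquad\cE_0=\frac{\cM_0^4c_s^5}{64\pi^2\hbar^3},
\end{equation}
where $\cM_0$ is the phonon mass at $F=f$. The omitted terms either are analytic for $|F|\ll\mu\sqrt{\rn}$ or multiply the same logarithm by higher powers of $F$. At fixed $\rn a^3$, their relative contribution to the harmonics of order $n\ge3$ vanishes with $\cM_0/m$.

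To extract the harmonics, set $v=e^{i(\theta-\pi/2)}$, so that $X=(1+qv)(1+q/v)/(1+q^2)$. Write $X^2=\sum_{|r|\le2}c_rv^r$. For $n\ge3$ only $X^2\ln(1+qv)$ contains $v^n$, and its coefficient is $-\sum_rc_r(-q)^{n-r}/(n-r)$. Using $1/(n-r)=\int_0^1t^{n-r-1}dt$, this equals $(-1)^{n+1}q^nI_n$, where
\begin{equation}\label{eq:In}
I_n=\int_0^1\!dt\,\frac{t^{n-3}(1-t)^2(1-q^2t)^2}{(1+q^2)^2}.
\end{equation}
For large $n$, $I_n\simeq2(1-\eta^2)/n^3$. Dropping a constant and the harmonics of order $q^{2N}$, we obtain
\begin{equation}\label{eq:Uloop}
\cU\simeq2N(-1)^{N+1}\cE_0I_N\,q^N\cos\!\big[N(\theta_0-\pi/2)\big].
\end{equation}

%-------------------------%
{\it Absence of zeros.---}%
%-------------------------%
Equation~\eqref{eq:Uloop} is exponentially smaller than the individual terms neglected in deriving it. It could be overwhelmed by a singularity of $h$ that Bogoliubov theory misses, or by the fluctuations of the reservoir. To exclude both, we must control one component under a drive that varies arbitrarily in space and imaginary time.

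Let $F_1(x),\dots,F_p(x)$ be complex, with the same number multiplying $\hP$ and $\hPd$ in Eq.~\eqref{eq:Hm}. Let $|0\rangle$ be the state without atoms, let $\delta=\beta/p$, and define
\begin{equation}
Z[F]=\langle0|e^{-\delta\Hm[F_p]}\cdots e^{-\delta\Hm[F_1]}|0\rangle .
\end{equation}
We now show that $Z$ is analytic and that
\begin{equation}\label{eq:LY}
Z[F]\neq0\quad\text{if }\real F_r(x)>0\text{ for all }r,x .
\end{equation}
This is a Lee-Yang theorem~\cite{leeyang}. Versions are known for quantum spins~\cite{asano,wong} and fermions~\cite{rayudu}. We need one for unbounded bosons, which we prove by the method of stable polynomials~\cite{liebsokal,borcea}.

Write $\Hm=D-\sum_iO_i$, where
\begin{equation}
D=\sum_x\Big(\frac U2\hat n_x^2+\nu\,\hat n_x\Big),\qquad \hat n_x=\hat a_x^\dagger\hat a_x ,
\end{equation}
with $U=g/\ell^3$ and $\nu$ real. The finitely many $O_i$ are nonnegative multiples of
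\begin{equation}
\hat a_x^\dagger\hat a_y,\quad \hat a_x^{\dagger2},\quad\hat a_x^2,\quad F(x)\hat a_x^\dagger,\quad F(x)\hat a_x .
\end{equation}
For $\tau\ge0$ define $T(\tau)=e^{-\tau D}\prod_i(1+\tau O_i)$, in any fixed order. Represent $\hat a_x^\dagger$ by $z_x$, $\hat a_x$ by $\partial_x=\partial/\partial z_x$, and $|0\rangle$ by the constant $1$. Call a polynomial $P(z)$ {\it stable} if it has no zero in the region where all $\real z_x>0$.

The first step is to check that $T(\tau)$ preserves stability when $\real F>0$. Let $P$ be stable and let $z$ lie in that region. As a function of $z_y$ alone, $P$ has roots $r_k$ with $\real r_k\le0$. Hence $\partial_yP/P=\sum_k(z_y-r_k)^{-1}$ has nonnegative real part, and
\begin{equation}\label{eq:GL}
P+u\,\partial_yP=uP\Big(\frac1u+\frac{\partial_yP}{P}\Big)\ne0\quad\text{if }\real u>0 .
\end{equation}
Let $\gamma>0$. The choices $u=\gamma z_x$ and $u=\gamma F(y)$ show that $1+\gamma\hat a_x^\dagger\hat a_y$ (also for $x=y$) and $1+\gamma F(y)\hat a_y$ preserve stability. So does $1+\gamma^2\hat a_y^2=(1+i\gamma\partial_y)(1-i\gamma\partial_y)$, by letting $u\to\pm i\gamma$. Indeed, by Hurwitz's theorem a limit of stable polynomials of bounded degree is stable or zero, and these operators leave the terms of highest degree unchanged. The multipliers $1+\gamma F(x)z_x$ and $1+\gamma z_x^2$ are themselves stable. The operator $e^{-\tau\nu\hat n_x}$ rescales $z_x$ by a positive number. Finally, on polynomials,
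\begin{equation}
e^{-\tau U\hat n_x^2/2}=\lim_{k\to\infty}\big[(1+\gamma_k\hat n_x)e^{-\gamma_k\hat n_x}\big]^k,
\end{equation}
with $\gamma_k=\sqrt{\tau U/k}$. This operator is injective, so it too preserves stability. All the factors of $T(\tau)$ are now accounted for.

The second step is the convergence
\begin{equation}\label{eq:chernoff}
T(\delta/k)^k\to e^{-\delta\Hm}\quad\text{strongly, as }k\to\infty .
\end{equation}
By Chernoff's theorem~\cite{chernoff}, it suffices that $\|T(\tau)\|\le e^{C\tau}$ and that $[T(\tau)-1]/\tau\to-\Hm$ on a core of this generator. The $O_i$ are bounded relative to $D$ with relative bound zero. Hence $-\Hm$ generates a semigroup and the polynomials are a core, on which the derivative condition is immediate.

For the norm, let $\Pi_n$ project on states with $n$ atoms. On these states $D\ge cn^2-|\nu|n$, with $c=g/2V$. Each $O_i$ changes $n$ by a fixed amount, at most two, and $\|O_i\Pi_n\|\le C_1(n+1)$. Expanding the product in $T$, we see that both $\sum_{n'}\|\Pi_{n'}T\Pi_n\|$ and $\sum_{n'}\|\Pi_nT\Pi_{n'}\|$ are at most
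\begin{equation}
\exp\big\{\tau\big[-cn^2+C_2(n+1)\big]\big\}\le e^{C\tau}.
\end{equation}
The Schur test gives $\|T(\tau)\|\le e^{C\tau}$, uniformly for bounded $F$. The constant $C$ depends on the lattice, but it enters none of our final estimates.

Now replace each exponential in $Z$ by its approximant~\eqref{eq:chernoff}, and act on $|0\rangle$. Let $Z_k[F]$ be the value of the resulting polynomial at $z_x=1/k$. The functions $Z_k$ are analytic in $F$, are bounded locally uniformly in $k$, and converge to $Z$. By Vitali's theorem the convergence is locally uniform and $Z$ is analytic. By the first step, $Z_k\ne0$ when $\real F>0$. For real positive $F$ all the factors have nonnegative matrix elements in the occupation basis, and $Z_k\ge1$. Thus $Z$ is not identically zero, and Hurwitz's theorem gives Eq.~\eqref{eq:LY}.

Equation~\eqref{eq:chernoff} also shows that, for real $F\ge0$, the matrix elements of $e^{-\delta\Hm[F]}$ are nonnegative and nondecreasing in every $F(x)$. Its norm is then nondecreasing as well. Moreover, $\|e^{-\delta\Hm[F]}\|\le\|e^{-\delta\Hm[\real F]}\|$, because $\Hm[\real F]$ is the Hermitian part of $\Hm[F]$. Therefore
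\begin{align}
|Z[F]|&\le e^{-\beta Vh(2f)}&&\text{if }0\le\real F\le2f,\label{eq:upper}\\
Z[F]&\ge Z_{\min}&&\text{if }F\ge(1-\eta)f,\label{eq:lower}
\end{align}
where $Z_{\min}=\langle0|e^{-\beta\Hm[(1-\eta)f]}|0\rangle$.

%------------------------------%
{\it Nonperturbative bounds.---}%
%------------------------------%
We return to the full Hamiltonian, including the term~\eqref{eq:pin} and a probe $-\zeta\int d^3x\,\sin(\theta-\theta_0)$. As before, we shift $\theta\to\theta+\theta_0$. Let $|\Xi\rangle$ be the state with no atoms in any component and a constant wave function for the phases. By Trotter's formula, applied to the $E_C$ term and the rest, $\langle\Xi|e^{-\beta\hH}|\Xi\rangle$ is the limit as $p\to\infty$ of
\begin{equation}\label{eq:trotter}
{\cal Z}_p=\int\! d\Gamma[\theta]\,\prod_{j=0}^{N-1}Z\big[F(\theta+\theta_0+2\pi j/N)\big].
\end{equation}
The integral runs over histories $\theta_{x,r}$, with $r=1,\dots,p$. The measure $d\Gamma$ is a product of heat kernels on the circle and of the exponentials of the $J$, $b$, and $\zeta$ terms. It is positive and independent of $\theta_0$.

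Fix one history, however irregular, and continue the common shift to a complex value $w=\varphi+iy$. Since
\begin{equation}
\real F(\theta+w)=f\big[1+\eta\sin(\theta+\varphi)\cosh y\big],
\end{equation}
we have $0<\real F<2f$ when $\eta\cosh y<1$, that is, in the strip $|y|<\ln(1/q)$. By Eq.~\eqref{eq:LY},
\begin{equation}
W(w)=\ln Z[F(\theta+w)]=\sum_nW_ne^{inw}
\end{equation}
is analytic there. We take the branch that is real on the real axis, which is $2\pi$ periodic.

For fixed $y$, consider $-\beta Vh(2f)-\real W(\varphi+iy)$ as a function of $\varphi$. It is nonnegative by Eq.~\eqref{eq:upper}. Its mean is $-\beta Vh(2f)-W_0$, which by Eq.~\eqref{eq:lower} is at most
\begin{equation}
\beta V\Delta_\beta\equiv-\beta Vh(2f)-\ln Z_{\min}.
\end{equation}
Since $W_{-n}=W_n^*$, its Fourier coefficients for $n\ne0$ are $-W_n\cosh ny$. No Fourier coefficient of a nonnegative function exceeds the mean in modulus. Letting $y\to\ln(1/q)$, we find
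\begin{equation}
|W_n|\le2\beta V\Delta_\beta\,q^{|n|},\qquad n\ne0 .
\end{equation}
The logarithm of the integrand in Eq.~\eqref{eq:trotter} is $S(\theta_0)=N\sum_kW_{kN}e^{ikN\theta_0}$. Hence, for every history,
\begin{equation}\label{eq:Sbound}
\Big|\frac{d^lS}{d\theta_0^l}\Big|\le4\beta V\Delta_\beta N^{l+1}\sum_{k\ge1}k^lq^{kN}\equiv S_l,\quad l=1,2 .
\end{equation}

Because $d\Gamma$ is positive, $\ln{\cal Z}_p$ is Lipschitz in $\theta_0$ with constant $S_1$. Furthermore, $S+S_2\theta_0^2/2$ is convex, and $\zeta$ enters the exponent linearly. By H\"older's inequality, $\ln{\cal Z}_p+S_2\theta_0^2/2$ is jointly convex in $(\theta_0,\zeta)$.

Both properties survive pointwise limits. We divide by $\beta V$ and let first $p\to\infty$ and then $\beta\to\infty$. The ground states involved are strictly positive, so they overlap $|\Xi\rangle$ and $|0\rangle$. Thus $-\ln{\cal Z}_p/\beta V$ tends to $\cU(\theta_0,\zeta)$, and $\Delta_\beta$ tends to
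\begin{equation}\label{eq:Delta}
\Delta=h\big((1-\eta)f\big)-h(2f)\le2(1+\eta)f\sqrt{\rho_*}.
\end{equation}
Here $\rho_*$ is the atom density in the ground state of $\Hm[2f]$. The inequality follows by using that state as a trial state for $\Hm[(1-\eta)f]$, together with $|\langle\hP\rangle|^2\le\rho_*$. Summing the series in Eq.~\eqref{eq:Sbound}, we arrive at
\begin{align}
\big|\vev{\hat\sigma}\big|=|\cU'|&\le\frac{4N^2\Delta}{(1-q^N)^2}\,q^N,\label{eq:bound1}\\
\cU''\le K&\equiv\frac{4N^3\Delta\,(1+q^N)}{(1-q^N)^3}\,q^N.\label{eq:bound2}
\end{align}

Joint convexity also constrains the static response of the reservoir. Let $s=\vev{\cos(\theta-\theta_0)}$ be its order parameter and $\chi=-\partial_\zeta^2\,\cU$ its susceptibility, both at $\zeta=0$. In the unshifted variables, a change $\theta_0\to\theta_0+\epsilon$ and a small probe add to the energy density the operator
\[
-(b\epsilon+\zeta)\sin(\theta-\theta_0)+\big(b\epsilon^2/2+\zeta\epsilon\big)\cos(\theta-\theta_0),
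\]
up to third-order terms. The second-order change of $\cU$ is therefore $(b\epsilon^2/2+\zeta\epsilon)s-\chi(b\epsilon+\zeta)^2/2$. The Hessian of $K\theta_0^2/2-\cU$ has determinant $\chi(K-bs+b^2\chi)-(b\chi-s)^2$, which must be nonnegative. This gives
\begin{equation}\label{eq:bound3}
\chi\,(K+bs)\ge s^2 .
\end{equation}
For $K=0$ this would be the inequality obeyed by an exact Goldstone mode.

No approximation has been made in Eqs.~\eqref{eq:bound1}--\eqref{eq:bound3}. They hold on every lattice, for every background, and for all $g$, $\lambda$, $\mu$, $J$, $E_C$, and $b$. In particular, $b$ can be much larger than $K$, so as to hold the background in place, and still be far below all the other scales. The constant $\Delta$ is an energy density of a single component and does not depend on $N$. The rate $q$ depends only on $\eta$, and it is the rate found in Eq.~\eqref{eq:Uloop}.

%---------------------------------------%
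{\it Analogue cosmological constant.---}%
%---------------------------------------%
To read these results gravitationally, we pass to weak, slowly varying fields and nonrelativistic phonons, as in~\cite{gls,fls}. We take the reservoir deep in its superfluid regime, $J\gg E_C$. We neglect the short-range interactions of the phonons. We also neglect their decay into reservoir quanta and their conversion into other components, both of which vanish as $\kappa\to\infty$.

On scales longer than the Compton lengths, the condensates follow $\theta$ adiabatically, and a phonon has the local rest energy $E(\theta)$. Its Hamiltonian is
\begin{equation}\label{eq:Hqp}
\hH_{\rm quasip.}\approx\cM c_s^2-\frac{\hbar^2\nabla^2}{2\cM}+\cM\Phi_g,
\end{equation}
with $\Phi_g=\alpha c_s^2(\theta-\theta_0)$ and
\begin{equation}\label{eq:alpha}
\alpha=\frac{d\ln E}{d\theta}\Big|_{\theta_0}\simeq\frac{\eta\cos\theta_0}{2(1+\eta\sin\theta_0)}.
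\end{equation}
A phonon belongs to one component, so no sum over $j$ occurs in $\alpha$. This is why matter couples to $\Phi_g$ at full strength while the vacuum almost decouples.

A number density $n_p$ of such phonons gives the static energy
\begin{equation}
\int\! d^3x\,\Big[\frac\kappa2(\nabla\theta)^2+\cU(\theta)+n_pE(\theta)\Big].
\end{equation}
Here $\kappa$ includes the gradient energy of the condensates, a correction of order $N$ that is negligible for large $J$. Varying $\theta$, expanding around $\theta_0$, and setting $\rho_p=\cM n_p$, we obtain
\begin{equation}\label{eq:poisson}
\Big[\nabla^2-\frac1{L^2}\Big]\Phi_g=4\pi\GN\rho_p-2c_s^2\Lambda,
\end{equation}
where $\Lambda$ is normalized as in~\cite{fls}, and
\begin{equation}\label{eq:constants}
\GN=\frac{\alpha^2c_s^4}{4\pi\kappa},\qquad\Lambda=-\frac{\alpha\,\cU'}{2\kappa},\qquad\frac1{L^2}=\frac{\cU''}{\kappa}.
\end{equation}
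The force is attractive. The same mass $\cM$ measures the inertia of a phonon, its response to $\Phi_g$, and its strength as a source.

The energy density associated with $\Lambda$ is $\cE_\Lambda=\Lambda c_s^4/4\pi\GN=-\cU'/2\alpha$. Equations~\eqref{eq:Delta}--\eqref{eq:bound2} then give
\begin{equation}\label{eq:main}
|\cE_\Lambda|\le\frac{4(1+\eta)f\sqrt{\rho_*}}{|\alpha|\,(1-q^N)^2}\,N^2q^N,\qquad\frac1{L^2}\le\frac K\kappa .
\end{equation}
In a stable vacuum one may instead define the range from the full response, through $\chi=s^2L^2/\kappa$, with $b\to0$ after $V\to\infty$. Equation~\eqref{eq:bound3} yields the same bound on $L$.

For a definite value, take $N\ge3$ odd and $\theta_0=0$, so that $\alpha=\eta/2$ and $\cM=\cM_0$. Equation~\eqref{eq:Uloop} gives
\begin{equation}\label{eq:lambda}
\cE_\Lambda\simeq(-1)^{(N+1)/2}\,\frac{N^2I_N}{32\pi^2\eta}\,\frac{\cM^4c_s^5}{\hbar^3}\,q^N .
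\end{equation}
This is positive for $N=3,7,11,\dots$ and negative for $N=5,9,13,\dots$. The leading harmonic of $\cU$ has an inflection point at $\theta_0=0$, and the higher harmonics move it only by $O(q^N)$. At that point the screening term is absent, and a localized mass $M$ produces the potential
\begin{equation}\label{eq:SdS}
\Phi_g=-\frac{\GN M}{r}-\frac{c_s^2\Lambda}{3}\,r^2 .
\end{equation}
For $\Lambda>0$ this has the Newtonian form of the Schwarzschild--de Sitter solution. The constant cannot be absorbed by shifting $\Phi_g$, and it pushes distant phonons apart. The expansion of $\cU$ requires $N|\theta-\theta_0|\ll1$. Equation~\eqref{eq:SdS} thus holds wherever $|\Phi_g|\ll\alpha c_s^2/N$, which allows radii up to the exponentially large scale $(\alpha/N|\Lambda|)^{1/2}$.

The description extends to faster phonons with $\hbar k\lesssim\cM c_s$. To leading order in $\cM/m$ only their mass depends on $\theta$, so they follow geodesics of the conformally flat metric $[E(\theta)/E(\theta_0)]^2\eta_{\mu\nu}$. Each contributes $\partial_\theta(\hbar\omega)=\alpha E^2/\hbar\omega$ to the source, in proportion to the trace of its stress tensor. If $E_C$ is chosen so that $c_R=c_s$, the Laplacian in Eq.~\eqref{eq:poisson} is completed to the acoustic d'Alembertian. We then recover the weak-field limit of Nordstr\"om gravity, here from nonrelativistic atoms.

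%---------------------------%
{\it Fundamental scales.---}%
%---------------------------%
From $\hbar$, $c_s$, and $\GN$ we form the Planck mass $M_{\rm P}=(\hbar c_s/\GN)^{1/2}$ and the Planck energy density $\cE_{\rm P}=c_s^7/\hbar\GN^2$. For large odd $N$, Eq.~\eqref{eq:lambda} gives
\begin{equation}\label{eq:ratio}
\frac{|\cE_\Lambda|}{\cE_{\rm P}}\simeq\frac{1-\eta^2}{16\pi^2\eta N}\Big(\frac{\cM}{M_{\rm P}}\Big)^4q^N .
\end{equation}
The corresponding ratio is proportional to $\rn a^3(\lambda/g\rn)^{-5/2}$ in~\cite{fls} and to the quartic coupling in~\cite{blm}. In those models a ratio of $10^{-120}$ requires a dimensionless input that is comparably small. Here the choice $\eta=1/2$ gives $q=2-\sqrt3$, and $N=211$ already gives a positive $\Lambda$ with $q^N<10^{-120}$. The number of components needed grows only as the logarithm of the hierarchy.

In units of the Compton length $\ell_C=\hbar/\cM c_s$,
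\begin{equation}
|\Lambda|\,\ell_C^2\simeq\frac{1-\eta^2}{4\pi\eta N}\Big(\frac{\cM}{M_{\rm P}}\Big)^2q^N .
\end{equation}
The lengths $\xi$ and $\ell_C$ do not depend on $N$, and $\GN$ depends on it at most as a power. We therefore have the ordering
\begin{equation}
\xi\ll\ell_C\ll|\Lambda|^{-1/2},\;L ,
\end{equation}
in which the last two lengths grow at least as $q^{-N/2}$, up to powers of $N$. This leaves an exponentially wide range of distances for Newton's law. No such range exists in~\cite{fls}, where $L\simeq\xi/2$, or in~\cite{blm}, where $\Lambda\ell_C^2$ is of order one.

%----------------------%
{\it Final remarks.---}%
%----------------------%
The bounds~\eqref{eq:bound1}--\eqref{eq:bound3} are exact properties of the Hamiltonian~\eqref{eq:H}. Their translation into Eq.~\eqref{eq:poisson} assumes a superfluid reservoir and a gradient expansion, while the coefficient and sign in Eq.~\eqref{eq:lambda} are computed at Bogoliubov order.

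The model has clear limits as a picture of nature. Its gravity is scalar. A background with $\Lambda\ne0$ is not stationary once released, although it evolves exponentially slowly, and at the minima of $\cU$ one has $\Lambda=0$ with an exponentially long range. The phonons of the other components, which we have left unexcited, couple to $\Phi_g$ with different strengths and signs. Above all, the cyclic symmetry must be exact, since a mismatch between components would generically feed into $\Lambda$ at first order.

Within these limits, the model supports the conclusion of~\cite{fls} that $\Lambda$ must be read from the emergent field equation, and it shows that the link with the depletion is special to the single condensate. Each of our components has the usual depletion and Lee-Huang-Yang energy~\cite{lhy}, however large $N$ is. The field equation sees only how the total vacuum energy changes with the potential. A discrete symmetry of the constituents can make that change exponentially small while matter keeps gravitating, and it then also removes the screening that would confine gravity to microscopic distances. In the present system this cancellation survives all quantum corrections, even when the gas is not dilute.

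\end{document}
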